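\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\SN}{\Sigma^{\mathbb{N}}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{A short proof of the Polishness of some topologies related to automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Carton, Finkel and Lecomte that the B\"uchi topology, the automatic topology and the topology generated by unambiguous B\"uchi Turing machines are Polish and zero-dimensional. A single compactness argument identifies each of these spaces with a $G_\delta$ subset of the Cantor space. It also provides an explicit complete distance for the B\"uchi topology.
\end{abstract}

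\maketitle

\section{Introduction}

Descriptive set theory measures the complexity of the languages accepted by automata on infinite words, usually with respect to the Cantor topology. The automata also define finer topologies, in which the accepted languages are declared to be open. The classical theory applies to such a topology once it is known to be Polish, that is, separable and completely metrizable.

Throughout, $\Sigma$ is a finite alphabet with at least two letters. For $w\in\Sigma^*$, let $N_w$ be the set of words of $\SN$ beginning with $w$. Four topologies on $\SN$ will concern us:
\begin{itemize}
\item the \emph{Cantor topology} $\tau_C$, generated by the family $\B_C$ of the sets $N_w$,
\item the \emph{B\"uchi topology} $\tau_B$, generated by the family $\B_B$ of all $\omega$-regular languages,
\item the \emph{automatic topology} $\tau_A$, generated by the family $\B_A$ of those $\omega$-regular languages which are closed for $\tau_C$,
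\item the topology $\tau_\delta$, generated by the family $\B_\delta$ of the languages of unambiguous B\"uchi Turing machines.
\end{itemize}

The metrizability of $\tau_B$ and $\tau_A$ is due to Schwarz and Staiger \cite{SS}. Carton, Finkel and Lecomte \cite{CFL17,CFL} went further, and the following is the main theorem of \cite{CFL}.

\begin{thm}\label{thm:main}
For each $z\in\{C,B,A,\delta\}$, the space $(\SN,\tau_z)$ is zero-dimensional and Polish.
\end{thm}

The proof in \cite{CFL} uses a different method for each of the three finer topologies. For $\tau_B$, it builds a winning strategy in the strong Choquet game and applies Choquet's characterization of Polish spaces. For $\tau_A$, it uses the theorems on adjoining closed sets to a Polish topology. For $\tau_\delta$, it combines Finkel's theorem that $\B_\delta$ is the class of $\Delta^1_1$ sets \cite{Fin} with Louveau's theorem that these sets generate a Polish topology \cite{Lou}. Sami \cite{Sami} has since given a shorter proof of Louveau's theorem, by transfinite induction along the hyperarithmetical hierarchy.

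We replace all this with one argument. We send a word to the set of generating languages that contain it, and we describe the range of this map by three $G_\delta$ conditions. Only two theorems are quoted: B\"uchi's complementation theorem, and the fact that a $G_\delta$ subspace of the Cantor space is Polish. In particular, neither Choquet's theorem nor any effective descriptive set theory is needed. As a by-product we get an explicit complete distance for $\tau_B$; a natural one is asked for at the end of \cite{CFL}.

The method has classical antecedents. The same kind of embedding shows that a countable fragment of infinitary logic generates a Polish topology on the space of countable models (see \cite[Chapter 11]{Gao}). Building a witness by successive finite extensions is the usual way to handle the Gandy--Harrington topology (see the Polish-like families in \cite{Kan}), and it also underlies the strategy of \cite{CFL}. The game in Lemma~\ref{lem:unamb} adapts an idea of Blackwell \cite{Bla}.

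\section{Background}

\subsection{Theoretical computer science}

A \emph{machine} is either a B\"uchi automaton or a B\"uchi Turing machine. It has a finite set $Q$ of states, a set $Q_f\subseteq Q$ of final states, and a finite set $\Delta$ of transitions. An automaton reads its input $x\in\SN$ from left to right, one letter at each step. A Turing machine starts on the first cell of a tape containing $x$, and may rewrite the tape and move in both directions. As in \cite{CFL}, it is not required to visit every cell.

We record a computation by the transitions that it uses. A \emph{finite run} on $x$ is a sequence $s\in\Delta^*$ which can be executed from an initial configuration with input $x$. A \emph{run} on $x$ is an element of $\Delta^{\mathbb N}$ whose finite prefixes are all finite runs on $x$. We write $s\subsetneq t$ if $s$ is a proper prefix of $t$. A nonempty $s\in\Delta^*$ is \emph{final} if its last transition enters a final state, and a run is \emph{accepting} if it has infinitely many final prefixes.

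The language $L(\M)$ of a machine $\M$ is the set of words having an accepting run. The machine is \emph{unambiguous} if no word has two accepting runs. The languages of automata are called \emph{$\omega$-regular}.

\begin{thm}[B\"uchi \cite{Buc}]\label{thm:buchi}
The complement of an $\omega$-regular language is $\omega$-regular.
\end{thm}

For $s\in\Delta^*$, we set
\[
L(\M,s):=\{x\in\SN\mid \text{some accepting run of $\M$ on $x$ begins with $s$}\}.
\]
In particular $L(\M,\emptyset)=L(\M)$. We will use two simple observations.

\begin{enumerate}[label=(O\arabic*)]
\item Whether $s$ is a finite run on $x$ can be decided from the first $|s|$ letters of $x$. So $s$ is a finite run on every word of the $\tau_C$-closure of $L(\M,s)$.
\item $L(\M,s)$ is the language of a machine $\M_s$, which is an automaton if $\M$ is, and is unambiguous if $\M$ is. To get $\M_s$, add to the states of $\M$ a counter which counts the steps up to $|s|+1$ and then stays there. Allow only the transition $s(i)$ when the counter shows $i<|s|$, and take $Q_f\times\{|s|+1\}$ as the set of final states.
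\end{enumerate}

\subsection{Descriptive set theory}

A space is \emph{zero-dimensional} if it has a basis of clopen sets, and a $G_\delta$ set is a countable intersection of open sets. If $I$ is countable, we identify $2^I$ with the set of subsets of $I$. The product topology on $2^I$ is generated by the sets $\{F\mid i\in F\}$ and their complements, and it is Polish and zero-dimensional. Zero-dimensionality passes to all subspaces, and Polishness passes to $G_\delta$ subspaces \cite[Theorem 3.11]{Kec}. This gives the following.

\begin{thm}\label{thm:gdelta}
If $I$ is countable, then every $G_\delta$ subspace of $2^I$ is Polish and zero-dimensional.
\end{thm}

\section{Proof of Theorem~\ref{thm:main}}

We first prove a general criterion, and then check it for our four families. In this section, ``closed'' and the closure $\overline{L}$ refer to $\tau_C$. Consider the following properties of a countable family $\B$ of subsets of $\SN$:
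\begin{enumerate}[label=(H\arabic*)]
\item every $N_w$ is in $\B$,
\item the complement of each member of $\B$ is a union of members of $\B$,
\item each non-closed $L\in\B$ is the language of a machine $\M^L$ such that $L(\M^L,s)\in\B$ for every $s$.
\end{enumerate}

\begin{thm}\label{thm:crit}
If $\B$ satisfies (H1)--(H3), then the topology $\tau$ generated by $\B$ is Polish and zero-dimensional.
\end{thm}

\begin{proof}
Define $e:\SN\to 2^{\B}$ by $e(x):=\{L\in\B\mid x\in L\}$. This map is injective by (H1). The preimages of the generating open sets of $2^\B$ are the members of $\B$ and their complements, and these generate $\tau$ by (H2). So $e$ is a homeomorphism from $(\SN,\tau)$ onto its range.

Let $G$ be the set of those $F\subseteq\B$ for which
\begin{enumerate}[label=(\alph*)]
\item any finitely many members of $F$ have a common point,
\item for each $L\in\B$, either $L$ or some set disjoint from $L$ belongs to $F$,
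\item for each non-closed $L\in\B$ and each $s$, if $L(\M^L,s)\in F$, then $L(\M^L,t)\in F$ for some final $t\supsetneq s$.
\end{enumerate}
Condition (a) is closed in $2^\B$, and each of the countably many instances of (b) and (c) is open. So $G$ is a $G_\delta$ set. By Theorem~\ref{thm:gdelta}, it suffices to show that $G$ is the range of $e$.

Each $e(x)$ clearly satisfies (a). It satisfies (b) by (H2), and (c) because an accepting run has arbitrarily long final prefixes.

Conversely, let $F\in G$. By (a) and the compactness of $\tau_C$, there is a word
\[
x\in\bigcap_{L\in F}\overline{L}.
\]
We claim that $x\in L$ for every $L\in F$. This is clear if $L$ is closed. Otherwise, starting from $s_0:=\emptyset$, condition (c) gives final sequences $s_1\subsetneq s_2\subsetneq\cdots$ with $L(\M^L,s_k)\in F$. As $x\in\overline{L(\M^L,s_k)}$, each $s_k$ is a finite run on $x$, by (O1). Their union is an accepting run on $x$, which proves the claim.

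If now $L\in\B\setminus F$, then (b) gives a member of $F$ disjoint from $L$. It contains $x$ by the claim, so $x\notin L$. Hence $F=e(x)$.
\end{proof}

Our four families are countable, because machines are finite objects. They satisfy (H1), because $N_w$ is closed and is accepted by a deterministic automaton. So only (H2) and (H3) have to be checked.

\subsection{The B\"uchi topology}

\begin{cor}\label{cor:buchi}
The topology $\tau_B$ is Polish and zero-dimensional.
\end{cor}

\begin{proof}
Theorem~\ref{thm:buchi} gives (H2). By (O2), any automaton accepting $L$ can serve as $\M^L$ in (H3).
\end{proof}

\subsection{The other topologies}

The next lemma is Property (H2) for $\B_\delta$. It is an immediate consequence of Finkel's theorem that $\B_\delta$ is the class of $\Delta^1_1$ sets \cite[Theorem 3.6]{Fin}. We prove it directly, so as not to depend on the effective descriptive set theory behind that theorem.

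\begin{lem}\label{lem:unamb}
If $\M$ is an unambiguous B\"uchi Turing machine, then the complement of $L(\M)$ is a union of members of $\B_\delta$.
\end{lem}

\begin{proof}
For $x\in\SN$, let $T_x$ be the set of final finite runs of $\M$ on $x$. Two players each hold an element of $T_x$ and prolong it in turn, and a player who cannot move loses. Formally, a \emph{position} is a pair $(s,t)$ of elements of $T_x$ which are incomparable for the prefix order. A \emph{move} leads from $(s,t)$ to a position $(t,s')$ with $s\subsetneq s'$.

An infinite play would produce two distinct accepting runs on $x$, so there is none. By well-founded recursion, there is exactly one set $W$ of positions such that, for every position $p$,
\begin{equation}\label{eq:W}
p\in W\iff\text{some move leads from $p$ to a position outside $W$}.
\end{equation}
It is the set of positions won by the player about to move.

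Call $s\in T_x$ \emph{dominant} if $(s,t)\in W$ and $(t,s)\notin W$ for every $t\in T_x$ incomparable with $s$. By this definition, any two dominant runs are comparable. Every final prefix of an accepting run on $x$ is dominant, since its holder can follow that run and is never stuck. Thus $x\in L(\M)$ if and only if there are arbitrarily long dominant runs on $x$. In other words, the complement of $L(\M)$ is the union of the sets
\[
K_m:=\{x\in\SN\mid\text{no $s\in T_x$ with $|s|\geq m$ is dominant}\},\qquad m\in\mathbb N.
\]

It remains to see that $K_m\in\B_\delta$. A word $x$ is in $K_m$ if and only if some $W\subseteq\Delta^*\times\Delta^*$ satisfies the following:
\begin{itemize}
\item every $p\in W$ is a position from which some move leads outside $W$,
\item every move from a position outside $W$ leads into $W$,
\item for every $s\in T_x$ with $|s|\geq m$, there is a position $(s,t)$ such that $(s,t)\notin W$ or $(t,s)\in W$.
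\end{itemize}
The first two conditions restate \eqref{eq:W}, so there is at most one such $W$. Code $W$ by a sequence of bits. By (O1), the three conditions together have the form $\forall k\,\exists l\;R(x,W,k,l)$, where $R$ is decidable with $x$ and $W$ as oracles.

Consider the Turing machine which guesses the bits of $W$ in order, as they are needed, and is otherwise deterministic. It uses extra tracks of its tape for these bits and for its work. At stage $k=0,1,\dots$, it makes sure that bit $k$ has been guessed, and searches for an $l$ with $R(x,W,k,l)$. If it finds one, it passes once through a final state and starts stage $k+1$. Its accepting runs on $x$ correspond bijectively to the sets $W$ above. So it is unambiguous and accepts $K_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:buchi} settles the case $z=B$. In the other cases we also apply Theorem~\ref{thm:crit}.
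\begin{itemize}
\item If $z\in\{C,A\}$, then every member of $\B_z$ is closed. So its complement is a union of sets $N_w$, which gives (H2), and (H3) is vacuous.
\item If $z=\delta$, then Lemma~\ref{lem:unamb} gives (H2), and (O2) gives (H3).\qedhere
\end{itemize}
\end{proof}

\section{A consequence for the B\"uchi topology}

This section is not needed for Theorem~\ref{thm:main}. The usual distance for $\tau_B$ measures the size of the smallest automaton accepting exactly one of two given words. It is shown in \cite{CFL} that this distance is not complete. We show that it becomes complete if one also records how soon an accepting run can enter a final state.

For an automaton $\A$ and $x\in\SN$, let
\[
\theta_\A(x):=\min\{|s|\mid s\text{ is final and }x\in L(\A,s)\},
\]
with $\min\emptyset=\infty$. Thus $\theta_\A(x)$ is finite exactly when $x\in L(\A)$. We set $d(x,x):=0$ and, for $x\neq y$, $d(x,y):=2^{-n}$, where $n$ is the least number of states of an automaton $\A$ with $\theta_\A(x)\neq\theta_\A(y)$. Such an automaton exists, since some $N_w$ contains $x$ and not $y$.

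\begin{prop}
The map $d$ is a complete distance compatible with $\tau_B$.
\end{prop}

\begin{proof}
If $\theta_\A$ separates $x$ from $x'$, then it separates any $y$ from one of them. So $d$ is an ultrametric. Each $L(\A)$ is a union of $d$-balls. Conversely, each level set of $\theta_\A$ is a finite Boolean combination of sets $L(\A,s)$, and so is $\tau_B$-open by (O2) and Theorem~\ref{thm:buchi}. Up to renaming, there are finitely many automata with at most $n$ states, so each ball is a finite intersection of such level sets. Hence $d$ is compatible with $\tau_B$.

Let $(x_i)$ be a Cauchy sequence. For each $\A$, the sequence $\theta_\A(x_i)$ is eventually constant. So each $\omega$-regular language contains $x_i$ either for almost all $i$ or for only finitely many $i$. Let $F$ be the set of languages of the first kind. In the notation of the proof of Theorem~\ref{thm:crit}, with $\B=\B_B$, the sequence $e(x_i)$ converges to $F$.

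Clearly $F$ satisfies (a), and it satisfies (b) by Theorem~\ref{thm:buchi}. For (c), assume that $L(\A,s)\in F$. Then $\theta_{\A_s}(x_i)$ is eventually equal to some integer $n$, and $n>|s|$ by the choice of the final states in (O2). So almost every $x_i$ belongs to $L(\A,t)$ for some final $t\supsetneq s$ of length $n$. One of these finitely many $t$ works for infinitely many $i$, and then $L(\A,t)\in F$.

Therefore $F=e(x)$ for some $x$. As $e$ is an embedding, $(x_i)$ converges to $x$.
\end{proof}

\section{Concluding remarks}

There is another quick route to Corollary~\ref{cor:buchi}, which rests on a deeper theorem. The languages of deterministic B\"uchi automata are $\tau_A$-closed, and by McNaughton's determinization theorem (see \cite{PP}) their Boolean combinations are exactly the $\omega$-regular languages. So $\tau_B$ is obtained from $\tau_C$ by twice adjoining countably many closed sets, an operation which preserves Polishness \cite[Lemmas 13.2 and 13.3]{Kec}. The proof of Theorem~\ref{thm:crit} works directly with nondeterministic machines. It therefore avoids determinization, and it covers $\tau_\delta$ as well.

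The article \cite{CFL} also shows that the B\"uchi and Muller topologies on infinite binary trees are not Polish. These results are separate from Theorem~\ref{thm:main}, and we have not revisited them.

\end{document}
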